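\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{On the Algebraicity of Periodic Arrays and the Converse of Ward's Symmetry Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rational-valued function on a finitely generated group comes from a rational function on an algebraic group, provided that it has short periods modulo sufficiently many integers and that these periods satisfy a coprimality condition. No recurrence is assumed, and neither the periods nor the algebraic group are prescribed. For sequences the size condition is optimal up to the square of a logarithm. As applications we obtain converses to the symmetry theorems for elliptic divisibility sequences and elliptic nets.
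\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/\QQ$ be an elliptic curve given by an integral Weierstrass equation, and let $\mathbf P=(P_1,\dots,P_r)$ be independent points of $E(\QQ)$ with non-singular reduction at every prime. For non-zero $v\in\ZZ^r$ let $D_{v\cdot\mathbf P}^2$ be the denominator of the first coordinate of $v\cdot\mathbf P=v_1P_1+\dots+v_rP_r$. By \cite[Proposition 1.7]{ABY} the signs in
\begin{equation}\label{net}
W(v)=\pm D_{v\cdot\mathbf P},\qquad W(0)=0,
\end{equation}
can be chosen so that $W$ is an \emph{elliptic net} in the sense of Stange \cite{Stange}. This means that
\begin{multline}\label{rec}
W(u+v+s)W(u-v)W(w+s)W(w)+W(v+w+s)W(v-w)W(u+s)W(u)\\
+W(w+u+s)W(w-u)W(v+s)W(v)=0
\end{multline}
for all $u,v,w,s\in\ZZ^r$. For $r=1$ one obtains an elliptic divisibility sequence. The reductions of $W$ were described by Ward \cite{Ward} for $r=1$, and in general in \cite[Theorems 1.9 and 1.12]{ABY}.

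\begin{thm}[\bf Ward; Akbary, Bleaney and Yazdani]\label{ward}
For all but finitely many primes $p$, the set $\Lambda_p=\{v: p\mid W(v)\}$ is a subgroup of $\ZZ^r$, and for every $\lambda\in\Lambda_p$ there are $\xi\in\FF_p^\times$ and a homomorphism $\chi:\ZZ^r\to\FF_p^\times$ such that
\[
W(\lambda+v)\equiv \xi\,\chi(v)\,W(v)\pmod p\qquad\text{for all } v\in\ZZ^r.
\]
\end{thm}

Consequently the quotients $W(v+u)W(v-u)/W(v)^2$ are periodic modulo $p$. This theorem starts from the recurrence or from the curve, as does later work such as \cite{AY,Xu}. In this paper we ask whether the recurrence and the curve can be recovered from the periodicity. More generally, must an array of rational numbers with many periodic reductions come from an algebraic group?

The classical result of this kind concerns the additive group (see \cite{Hall,Ruzsa}).

\begin{thm}[\bf Hall; Ruzsa]\label{hall}
Let $(x_n)_{n\ge0}$ be integers with $x_{n+d}\equiv x_n\pmod d$ for all $n\ge 0$ and $d\ge1$. If $\limsup|x_n|^{1/n}<e-1$, then $x_n$ is a polynomial in $n$.
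\end{thm}

Perelli and Zannier \cite{PZ,Zannier} studied such sequences with faster growth and with prime moduli only. In Theorem \ref{hall} the group is already visible in the hypothesis, since the periods are those of the additive group. In another direction, Helfgott and Venkatesh \cite{HV} and Walsh \cite{Walsh} showed that a set of integer points occupying few residue classes lies essentially on a hypersurface. Those results produce an equation, but not a group. Our main theorem constructs the group from periods of which little more than the length is known. It does not need commutativity.

Let $\Gamma$ be an infinite group with a finite symmetric set of generators. Let $|g|$ be the word length, and let $B(S)=\{g:|g|\le S\}$ for integers $S\ge1$. Given $x:\Gamma\to\PP^1(\QQ)$, write $x(g)=(a(g):b(g))$ with coprime integers $a(g),b(g)$, and put
\[
h(x(g))=\log\max\{|a(g)|,|b(g)|\},\qquad H(S)=1+\max_{g\in B(S)}h(x(g)).
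\]
We write $x(g)\equiv x(g')\pmod m$ if $m$ divides $a(g)b(g')-a(g')b(g)$.

\begin{defn}
An element $\lambda\in\Gamma$ is a \emph{period of $x$ modulo $m$} if $x(g\lambda g')\equiv x(gg')\pmod m$ for all $g,g'\in\Gamma$. The periods modulo $m$ form a normal subgroup $\Pi_m$. We denote by $M(S)$ the least common multiple, possibly infinite, of all $m$ such that $B(S)$ meets every coset of $\Pi_m$.
\end{defn}

\begin{thm}\label{main}
Let $x:\Gamma\to\PP^1(\QQ)$ be non-constant, and assume the following.
\begin{enumerate}[(a)]
\item As $S\to\infty$ we have
\[
\frac{\log M(S)}{H(2S+2)\,(\log \#B(S))^2}\longrightarrow\infty .
\]
\item There is an infinite set $\cP$ of primes such that $\Pi_p$ has finite index for $p\in\cP$, and $\Pi_p\Pi_q=\Gamma$ for distinct $p,q\in\cP$.
\end{enumerate}
Then there are a connected algebraic group $G/\QQ$, a homomorphism $\varphi:\Gamma\to G(\QQ)$ with Zariski dense image, and a rational function $f\in\QQ(G)$ such that
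\[
x(g)=f(\varphi(g))
\]
whenever $f:G\dashrightarrow\PP^1$ is defined at $\varphi(g)$. The field $\QQ(G)$ is generated by the functions $z\mapsto f(\varphi(c)z^{\pm1}\varphi(d))$ with $c,d\in\Gamma$. If {\rm (a)} holds with $\#B(S)^{1/n}$ in place of $(\log\#B(S))^2$, for an integer $n\ge1$, then $\dim G<n$.
\end{thm}

\begin{rem}
For $\Gamma=\ZZ$ condition (a) is optimal up to the factor $(\log S)^2$, because the theorem fails under the assumption $\log M(S)\gg H(2S+2)$. Condition (b) accounts for the connectedness of $G$ and cannot be omitted. See Examples \ref{ex-sharp} and \ref{ex-conn}.
\end{rem}

Our first application is a converse of Theorem \ref{ward}. Let $G/\QQ$ be an elliptic curve or a one-dimensional torus, written additively, with a fixed model outside finitely many primes. For non-zero $Q\in G(\QQ)$ let $\nu_p(D_Q)$ be the largest $j$ such that $Q\equiv0\pmod{p^j}$. For an elliptic curve this agrees with the earlier notation at almost all $p$.

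\begin{thm}\label{converse}
Let $r\ge 11$, and let $W:\ZZ^r\to\ZZ$ be an odd function with the following properties.
\begin{enumerate}[(i)]
\item For $v\ne0$ we have $W(v)\ne0$ and $\log|W(v)|\ll|v|^2$.
\item The conclusion of Theorem \ref{ward} holds for $W$.
\item The indices $i_p=[\ZZ^r:\Lambda_p]$ satisfy $i_p\ll p$ for all large $p$.
\item There are an integer $N\ge1$ and an infinite set of primes in which $\gcd(i_p,i_q)\mid N$ whenever $p\ne q$.
\end{enumerate}
Then there are an elliptic curve or a one-dimensional torus $G/\QQ$, independent points $\mathbf P\in G(\QQ)^r$, and an integer $k\ge1$ such that, for all $p$ outside a finite set,
\[
\nu_p(W(Nv))=k\,\nu_p(D_{v\cdot\mathbf P})\qquad\text{for all } v\ne0 .
\]
\end{thm}

All four properties hold for every net \eqref{net} (Example \ref{ex-net}). The exponent $k$ is needed because they pass from $W$ to its odd powers. The torus gives the analogues of Lucas sequences.

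The bound $r\ge11$ comes from our method. For $5\le r\le10$ the proof produces a commutative algebraic group, but does not show that it is a curve. For $r\le4$ we obtain nothing from prime moduli alone. If composite moduli are allowed, however, then rank one is enough.

\begin{cor}\label{rankone}
Let $(x_n)_{n\in\ZZ}$ be a non-constant sequence in $\PP^1(\QQ)$ with $h(x_n)\ll(1+|n|)^\alpha$, where $\alpha\ge0$. Suppose that for every large prime $\ell$ there is an integer $M_\ell$ such that
\[
x_{n+\ell}\equiv x_n\pmod{M_\ell}\quad\text{for all } n,\qquad M_\ell\to\infty,\qquad \log M_\ell\gg\ell^{\beta},
\]
where $\delta=\beta+1-\alpha>0$. Then $x_n=f(nP)$ wherever the right side is defined, for a rational point $P$ and a rational function $f$ on a connected commutative algebraic group $G/\QQ$ of dimension at most $1/\delta$. If $\alpha=2$ and $\beta>3/2$, then $G$ is an elliptic curve.
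\end{cor}

Lastly, if the symmetry is assumed modulo each term $W(\lambda)$, then no bound on the growth is needed. Eliminating $\xi$ and $\chi$ from such a symmetry, as in \cite[Lemma 4.1]{ABY}, gives
\begin{equation}\label{sym}
W(\lambda+v_1)W(\lambda+v_2)W(v_3)W(v_4)\equiv W(\lambda+v_3)W(\lambda+v_4)W(v_1)W(v_2)\pmod{W(\lambda)}
\end{equation}
for all $\lambda,v_1,\dots,v_4\in\ZZ^r$ with $v_1+v_2=v_3+v_4$. The following statement is elementary and independent of Theorem \ref{main}.

\begin{prop}\label{elementary}
Let $r\ge1$, and let $W:\ZZ^r\to\ZZ$ be an odd function, non-zero away from $0$, such that $|W(v)|\to\infty$ as $|v|\to\infty$. Assume that $\{v:m\mid W(v)\}$ is a subgroup for every $m$. Then $W$ is an elliptic net if and only if it satisfies \eqref{sym}.
\end{prop}

To prove Theorem \ref{main} we consider the $k^2$ functions $x(g_ih_j)$ of $2k$ variables. They have $2^{k^2}$ multilinear monomials, while $B(S)^{2k}$ has only $\#B(S)^{2k}$ points. So for $k$ of the size of $\log\#B(S)$ there is a multilinear relation on $B(S)^{2k}$, and the periods carry it to all of $\Gamma^{2k}$. Being multilinear, the relation can be solved rationally for one of the functions. The result is an addition formula for $x$, from which a theorem of Weil produces $G$.

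The propagation of the zeros of an auxiliary polynomial by congruences is used in \cite{PZ} and \cite{Walsh}. The recovery of a group from an excess of algebraic relations is in the spirit of \cite{ES}. Section \ref{sec2} collects the tools. Theorem \ref{main} is proved in Section \ref{sec3}, and its applications in Section \ref{sec4}. Section \ref{sec5} contains the proof of Proposition \ref{elementary} and the examples.

\section{Review of Auxiliary Polynomials and Group Laws}\label{sec2}

Fix $x:\Gamma\to\PP^1(\QQ)$. A \emph{word} in $t$ variables is a product of elements of $\Gamma$ and of the symbols $g_1^{\pm1},\dots,g_t^{\pm1}$. We regard it as a function of $\g=(g_1,\dots,g_t)\in\Gamma^t$. A \emph{form} on $\Gamma^t$ is a function
\begin{equation}\label{form}
F(\g)=\Phi\bigl(a(w_1(\g)),b(w_1(\g));\dots;a(w_n(\g)),b(w_n(\g))\bigr),
\end{equation}
where the $w_i$ are words and $\Phi\in\ZZ[X_1,Y_1,\dots,X_n,Y_n]$ is homogeneous in each pair $X_i,Y_i$. We call $F$ \emph{non-zero} if it is not the zero function. A product of forms is a form, and so is the result of fixing some of the variables in a form.

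\begin{lem}\label{periodic}
Let $F$ be a form, and suppose that $g_i\Pi_m=g_i'\Pi_m$ for all $i$. Then $m\mid F(\g)$ if and only if $m\mid F(\g')$.
\end{lem}

\begin{proof}
Since $\Pi_m$ is normal, $x(w(\g))\equiv x(w(\g'))\pmod m$ for every word $w$. Two primitive vectors in $\ZZ^2$ whose determinant is divisible by $m$ are proportional modulo $m$ by a unit. By homogeneity the same is true of $F(\g)$ and $F(\g')$.
\end{proof}

We use Siegel's lemma in the following form \cite[Lemma 2.9.1]{BG}. A homogeneous linear system in $J$ unknowns, of rank at most $J/2$ and with integer coefficients bounded by $A\ge1$, has a non-zero integer solution bounded by $JA$.

\begin{lem}\label{extrapolate}
Let $S,L\ge1$ be integers. Let $w_1,\dots,w_n$ be words in $t$ variables such that $|w_i(\g)|\le2T+2$ for all $T\ge S$ and $\g\in B(T+1)^t$. Assume that the $(L+1)^n$ functions
\[
\prod_{i=1}^n a(w_i(\g))^{j_i}\,b(w_i(\g))^{L-j_i}\qquad(0\le j_i\le L),
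\]
restricted to $B(S)^t$, span a space of dimension at most $(L+1)^n/2$. Assume also that
\begin{equation}\label{big}
\log M(T)>4nL\,H(2T+2)\qquad\text{for all } T\ge S.
\end{equation}
Then there is a non-zero polynomial $\Phi$, homogeneous of degree $L$ in each pair $X_i,Y_i$, for which the form \eqref{form} vanishes on all of $\Gamma^t$.
\end{lem}

\begin{proof}
Put $J=(L+1)^n$, so that $\log J\le nL$. Siegel's lemma gives $\Phi\ne0$, with coefficients at most $Je^{nLH(2S+2)}$ in absolute value, such that $F$ vanishes on $B(S)^t$.

Suppose that $F$ vanishes on $B(T)^t$ for some $T\ge S$, and let $\g\in B(T+1)^t$. If $B(T)$ meets every coset of $\Pi_m$, then $\g$ is congruent modulo $\Pi_m$ to a point of $B(T)^t$, and so $m\mid F(\g)$ by Lemma \ref{periodic}. Hence either $F(\g)=0$ or $|F(\g)|\ge M(T)$. But
\[
|F(\g)|\le J^2e^{2nLH(2T+2)}\le e^{4nLH(2T+2)}<M(T).
\]
Thus $F(\g)=0$, and the lemma follows by induction on $T$.
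\end{proof}

\begin{thm}[\bf Weil]\label{weil}
Let $V/\QQ$ be a smooth geometrically integral variety, and let $\mu:V\times V\dashrightarrow V$ be an associative rational map. Assume that $(y,z)\mapsto(y,\mu(y,z))$ and $(y,z)\mapsto(\mu(y,z),z)$ are birational. Then there are a connected algebraic group $G/\QQ$ and a birational map $V\dashrightarrow G$ over $\QQ$ that carries $\mu$ to the group law.
\end{thm}

\begin{proof}
See \cite{Weil} or \cite[Section 5.1]{BLR}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

In this section $x$ satisfies the hypotheses of Theorem \ref{main}. We first use condition (b) to construct a function field.

\begin{lem}\label{domain}
\begin{enumerate}[(a)]
\item The product of two non-zero forms on $\Gamma^t$ is non-zero.
\item A non-zero form on $\Gamma$ does not vanish on a whole coset of a normal subgroup of finite index.
\end{enumerate}
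\end{lem}

\begin{proof}
Suppose that $F(\g)\ne0$ and $F'(\g')\ne0$. Choose distinct $p,q\in\cP$ with $p\nmid F(\g)$ and $q\nmid F'(\g')$. As $\Pi_p\Pi_q=\Gamma$, some $\g''$ is congruent to $\g$ modulo $\Pi_p$ and to $\g'$ modulo $\Pi_q$. By Lemma \ref{periodic} we have $F(\g'')F'(\g'')\ne0$.

Now let $\Lambda$ be normal of finite index, and let $F(g)\ne0$. Only finitely many proper subgroups contain $\Lambda$, and each of them contains $\Pi_p$ for at most one $p\in\cP$. So there is $p\in\cP$ with $\Lambda\Pi_p=\Gamma$ and $p\nmid F(g)$. The form $F$ has no zero on $g\Pi_p$, and this set meets every coset of $\Lambda$.
\end{proof}

Call a subset of $\Gamma^t$ \emph{negligible} if some non-zero form vanishes on it. By Lemma \ref{domain}, a finite union of negligible sets is negligible, and in particular is not all of $\Gamma^t$.

Consider the quotients $F/F'$ of two forms built from the same words and having the same degrees, with $F'$ non-zero. Each is a $\QQ$-valued function outside a negligible set. We identify two of them if they agree outside a negligible set. They are closed under addition and multiplication, and $F/F'$ is invertible when $F$ is non-zero. Hence they form a field $\cF_t$. We shall use two operations on these fields.

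\emph{Substitution.} A surjective map $\Gamma^s\to\Gamma^t$ given by words pulls non-zero forms back to non-zero forms. It therefore induces an embedding $\cF_t\to\cF_s$.

\emph{Specialization.} Given a rational identity among finitely many elements of $\cF_t$, there is a non-zero form $F$ such that, wherever $F\ne0$, all the terms are defined and the identity holds pointwise. If we fix some of the variables in such a way that $F$ remains non-zero, we obtain an identity in the field of the remaining variables.

Let $K\subset\cF_1$ be the field generated over $\QQ$ by the functions
\begin{equation}\label{gens}
g\longmapsto x(cg^{\pm1}d)\qquad(c,d\in\Gamma).
\end{equation}
It is stable under the substitutions $g\mapsto cg^{\pm1}d$. Let $K_t\subset\cF_t$ be the field generated by the functions $y(g_i)$ with $y\in K$ and $1\le i\le t$.

\begin{lem}\label{tensor}
The ring $K^{\otimes t}$ is an integral domain, and $K_t$ is its field of fractions.
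\end{lem}

\begin{proof}
By induction it suffices to show that $K\otimes_\QQ\cF_{t-1}\to\cF_t$ is injective. Suppose that $\sum_jy_j(g_1)z_j(g_2,\dots,g_t)=0$, where $y_1\ne0$ and the $z_j$ are linearly independent over $\QQ$. We can specialize $g_1$ to an element at which $y_1$ does not vanish. This gives a non-trivial linear relation among the $z_j$, which is a contradiction.
\end{proof}

The next lemma is the addition formula. It is the place where condition (a) is used.

\begin{lem}\label{addition}
For every $y\in K$ and every choice of signs, the functions $y(g^{\pm1}h^{\pm1})$ and $y(h^{\pm1}g^{\pm1})$ of $(g,h)\in\Gamma^2$ belong to $K_2$.
\end{lem}

\begin{proof}
Let $S$ be large, and put $k=\lceil2\log_2\#B(S)\rceil+1$. Then
\[
2^{k^2}\ge2\,\#B(S)^{2k}.
\]
We apply Lemma \ref{extrapolate}, with $L=1$, to the $k^2$ words $g_ih_j$ in the variables $g_1,\dots,g_k,h_1,\dots,h_k$. For $T\ge S$ we have $k^2\ll(\log\#B(T))^2$ with an absolute constant, so \eqref{big} follows from (a). We obtain a non-zero multilinear polynomial $\Phi$ in the pairs $X_{ij},Y_{ij}$ whose form vanishes identically.

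Choose a smallest set $I$ of indices $(i,j)$ for which such a polynomial exists in the pairs indexed by $I$. Then $I$ is not empty. Fix $(i,j)\in I$ and write
\[
\Phi=\Phi_1X_{ij}-\Phi_0Y_{ij}.
\]
Here $\Phi_0$ and $\Phi_1$ are multilinear in the other pairs, and they are not both the zero polynomial. By the minimality of $I$, their forms do not both vanish at some point of $\Gamma^{2k}$. Fix all the variables other than $g=g_i$ and $h=h_j$ at their values at this point. We get forms $F_0,F_1$ on $\Gamma^2$, not both zero, with
\[
F_1(g,h)\,a(gh)=F_0(g,h)\,b(gh).
\]
The form $b(gh)$ is non-zero because $x$ is not constant. So $F_1$ is non-zero by Lemma \ref{domain}, and $x(gh)=F_0/F_1$. Every word occurring in $F_0$ and $F_1$ is a constant or has the shape $gd$ or $ch$. Hence $x(gh)\in K_2$.

Now replace the pair $(g,h)$ by $(cg^{\pm1},h^{\pm1}d)$ or by $(ch^{\pm1},g^{\pm1}d)$. These substitutions preserve $K_2$. This proves the lemma for the generators \eqref{gens}, and therefore for all of $K$.
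\end{proof}

\begin{lem}\label{fg}
The field $K$ is finitely generated over $\QQ$.
\end{lem}

\begin{proof}
Two applications of Lemma \ref{addition} give $x(g_1gg_2)\in K_3$. Fix a rational expression for it. The finitely many functions of the middle variable that occur in this expression generate a subfield $K'\subset K$.

The expression is valid wherever a certain non-zero form $F(g_1,g,g_2)$ does not vanish. Choose $c_0,g_0,d_0\in\Gamma$ and $p\in\cP$ with $p\nmid F(c_0,g_0,d_0)$. For $c\in c_0\Pi_p$ and $d\in d_0\Pi_p$, Lemma \ref{periodic} gives $F(c,g_0,d)\ne0$. By specialization, $x(cgd)\in K'$ for all such $c$ and $d$.

Let $R$ be a finite set of representatives for $\Gamma/\Pi_p$. Every generator \eqref{gens} can be written as $x(c\,sg^{\pm1}s'\,d)$ with $c\in c_0\Pi_p$, $d\in d_0\Pi_p$ and $s,s'\in R$. So $K$ is generated by the images of $K'$ under the finitely many substitutions $g\mapsto sg^{\pm1}s'$.
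\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The group.} By Lemma \ref{fg} we have $K=\QQ(V)$ for a smooth affine variety $V$. Since $K\otimes K$ is a domain, $\QQ$ is algebraically closed in $K$, and so $V$ is geometrically integral. By Lemma \ref{tensor} we have $K_t=\QQ(V^t)$.

By Lemma \ref{addition}, the substitution $y\mapsto y(gh)$ embeds $K$ in $K_2$. It defines a dominant rational map $\mu:V\times V\dashrightarrow V$, which is associative because $\Gamma$ is. The substitution $(g,h)\mapsto(g,gh)$ and its inverse $(g,h)\mapsto(g,g^{-1}h)$ both preserve $K_2$, so $(y,z)\mapsto(y,\mu(y,z))$ is birational. The same argument applies on the other side. By Theorem \ref{weil} we may identify $K$ with $\QQ(G)$, for a connected algebraic group $G$, in such a way that $\mu$ is the group law.

\emph{The homomorphism.} Take an affine open subset of $G$. Its coordinates are elements of $K$, and they satisfy its finitely many defining equations outside a negligible subset of $\Gamma$. Evaluating them gives a point $\psi(g)\in G(\QQ)$ for $g$ outside a negligible set. Each element of $K_t=\QQ(G^t)$ agrees outside a negligible set with its value at $(\psi(g_1),\dots,\psi(g_t))$. In particular the image of $\psi$ is Zariski dense, even after a negligible set is removed from its domain. Moreover there is a non-zero form $F$ such that
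\begin{equation}\label{hom}
\psi(gh)=\psi(g)\psi(h)\qquad\text{whenever } F(g,h)\ne0.
\end{equation}

For $c\in\Gamma$ the substitution $g\mapsto cg$ is an automorphism of $K$. It defines a birational map $T_c$ of $G$, and $T_{cc'}=T_c\circ T_{c'}$. The set $Z$ of those $c$ for which $F(c,\cdot)$ vanishes identically is negligible. For $c\notin Z$, \eqref{hom} shows that $T_c$ is left translation by $\psi(c)$. Any $c\in\Gamma$ is a product of two elements outside $Z$, since $Z\cup cZ^{-1}$ is negligible. Therefore every $T_c$ is left translation by a point $\varphi(c)\in G(\QQ)$. The map $\varphi$ is a homomorphism which agrees with $\psi$ outside $Z$, so its image is dense.

\emph{The values of $x$.} Let $f\in\QQ(G)$ correspond to $x\in K$. Then $x=f\circ\varphi$ outside a negligible set $Z'$, and the functions \eqref{gens} correspond to the generators named in the theorem.

Let $g$ be any element such that $f$ is defined at $\varphi(g)$. For a suitable integer $N$, the group $G$ extends to a group scheme $\mathcal G$ of finite type over $\ZZ[1/N]$ with $\varphi(\Gamma)\subset\mathcal G(\ZZ[1/N])$, and $f$ extends to a morphism to $\PP^1$ on an open neighbourhood of the section $\varphi(g)$. Let $p\in\cP$ with $p\nmid N$, and let $\Lambda$ be the intersection of $\Pi_p$ with the kernel of $\Gamma\to\mathcal G(\FF_p)$. By Lemma \ref{domain}(b) there is $g'\in g\Lambda$ outside $Z'$. Then
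\[
x(g)\equiv x(g')=f(\varphi(g'))\equiv f(\varphi(g))\pmod p.
\]
This holds for infinitely many $p$, so $x(g)=f(\varphi(g))$.

\emph{The dimension.} Assume (a) with $\#B(S)^{1/n}$ in place of $(\log\#B(S))^2$. For large $S$, Lemma \ref{extrapolate} applies to any $n$ given words $cg^{\pm1}d$, with $t=1$ and $L=\lceil(2\#B(S))^{1/n}\rceil$. So any $n$ of the generators \eqref{gens} are algebraically dependent, and $\dim G<n$.
\end{proof}

\section{Proofs of Theorem \ref{converse} and Corollary \ref{rankone}}\label{sec4}

Let $W$ be as in Theorem \ref{converse}. The function $v\mapsto W(Nv)$ again satisfies (i), (ii) and (iii). Its zero set modulo $p$ contains $(i_p/\gcd(i_p,N))\ZZ^r$, and for the primes in (iv) the integers $i_p/\gcd(i_p,N)$ are pairwise coprime. So we may assume that $N=1$, and that $\Lambda_p+\Lambda_q=\ZZ^r$ for all distinct $p,q$ in an infinite set.

Let $e=(1,0,\dots,0)$, and define
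\[
x(v)=\bigl(W(v+e)W(v-e):W(v)^2\bigr)\in\PP^1(\QQ).
\]
Then $x$ is even, $x(e)=0$, and $x(v)=\infty$ only for $v=0$. By (i) we have $H(S)\ll S^2$. We discard finitely many primes, including those dividing $W(e)$. For the remaining $p$, the relation $v\in\Lambda_p$ implies $v\pm e\notin\Lambda_p$. Hence the two entries of $x(v)$ are not both divisible by $p$, and
\begin{equation}\label{val}
\max\{0,-\nu_p(x(v))\}=2\nu_p(W(v))\qquad(v\ne0).
\end{equation}
By (ii), translation by $\lambda\in\Lambda_p$ multiplies both entries by $\xi^2\chi(v)^2$ modulo $p$. Thus $\Lambda_p\subset\Pi_p$, and condition (b) of Theorem \ref{main} holds.

The next lemma uses the counting argument of Gupta and Murty \cite{GM}.

\begin{lem}\label{short}
We have $\log M(S)\gg S^{(r+2)/3}$ for large $S$.
\end{lem}

\begin{proof}
Let $X$ be large, and put $Y=cX^{1/(r+2)}$ with a small constant $c>0$. If $\Lambda_p$ contains a non-zero vector of length at most $Y$, then $p$ divides $\prod_{0<|v|\le Y}W(v)$. This is a non-zero integer whose logarithmic size is $O(Y^{r+2})$. By Chebyshev's estimate, the other primes $p\le X$ have $\sum\log p\gg X$.

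For each of these primes the first successive minimum of $\Lambda_p$ exceeds $Y$. By Minkowski's second theorem and (iii), the last minimum is $O(X/Y^{r-1})=O(X^{3/(r+2)})$. So every coset of $\Lambda_p$ has a representative of length $O(X^{3/(r+2)})$. Now take $X$ to be a small multiple of $S^{(r+2)/3}$.
\end{proof}

For $r\ge5$ this gives condition (a). Let $G$, $\varphi$ and $f$ be as in Theorem \ref{main}. The group $G$ is commutative, because $\varphi(\ZZ^r)$ is dense in it. We bound its dimension by the $p$-adic determinant method, applied to many primes at once as in \cite{HV}.

\begin{lem}\label{curve}
We have $\dim G=1$.
\end{lem}

\begin{proof}
Since $x$ is not constant, it suffices to show that any two functions $x(\pm v+u_1)$ and $x(\pm v+u_2)$ are algebraically dependent. Form the matrix whose rows are indexed by $v\in B(S)$ and whose columns are the $(L+1)^2$ monomials of Lemma \ref{extrapolate} for these two words. Its entries are integers of size $e^{O(LS^2)}$. Let $R$ be its rank, and let $\Delta$ be a non-zero minor of order $R$.

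Rows whose indices are congruent modulo $\Lambda_p$ are proportional modulo $p$. By (iii) there is a constant $C$ such that the rank modulo $p$ is at most $Cp$. Hence $\nu_p(\Delta)\ge R/2$ for all $p\le R/(2C)$, apart from the discarded primes. It follows that
\[
\frac R2\Bigl(\sum_{p\le R/(2C)}\log p-O(1)\Bigr)\le\log|\Delta|\le R\log R+O(RLS^2),
\]
and so $R\ll LS^2$. Taking $L=C'S^2$ with a large integer constant $C'$, we get $R\le(L+1)^2/2$.

For $T\ge S$ we have $LH(2T+2)\ll T^4$, while $(r+2)/3>4$. By Lemma \ref{short}, condition \eqref{big} holds for large $S$. Lemma \ref{extrapolate} now gives the required relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
As $G$ is a smooth curve, $f$ is a morphism to $\PP^1$, and $x(v)=f(\varphi(v))$ for every $v$. If $\varphi(v)=0$, then $x(v)=x(0)=\infty$ and so $v=0$. Thus $\varphi(v)=v\cdot\mathbf P$ for independent points $\mathbf P\in G(\QQ)^r$. The additive group of $\QQ$ has rank one, so $G$ is a torus or an elliptic curve.

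We claim that $0$ is the only pole of $f$ on $G$. Let $Q\in G(\overline\QQ)$ be a pole. There are infinitely many primes $\mathfrak p$ of $\QQ(Q)$ such that $\varphi(v)\equiv Q\pmod{\mathfrak p}$ for some $v$. Indeed, otherwise $\varphi(\ZZ^r)$ would be an infinite set of points of $G\setminus\{Q\}$, integral outside a finite set of primes. Geometrically this curve is a punctured elliptic curve or the projective line with three points removed, so this would contradict the theorem of Siegel and Mahler.

Take such a prime $\mathfrak p$, lying above a large prime $p$. Then $x(v)\equiv\infty\pmod p$, so $v\in\Lambda_p\subset\Pi_p$ by \eqref{val}. For every $w\in\ZZ^r$ we get
\[
f(\varphi(w)+Q)\equiv x(w+v)\equiv x(w)=f(\varphi(w))\pmod{\mathfrak p}.
\]
Letting $\mathfrak p$ vary gives $f(\varphi(w)+Q)=f(\varphi(w))$. So $f$ is invariant under translation by $Q$. The same then holds for the generators $f(\pm z+\varphi(u))$ of $\QQ(G)$, which forces $Q=0$.

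Since $f$ is even, its pole at $0$ has even order $2k$ with $k\ge1$. Outside a finite set of primes, the points $\varphi(v)$ are integral on the model of $G$, and $f$ extends to a morphism from the model to $\PP^1$ whose polar divisor is $2k$ times the zero section. At these primes
\[
\max\{0,-\nu_p(f(v\cdot\mathbf P))\}=2k\,\nu_p(D_{v\cdot\mathbf P})\qquad(v\ne0).
\]
Comparison with \eqref{val} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rankone}]
Let $C$ be the largest integer modulo which the sequence is constant. For distinct primes $\ell,\ell'$ the sequence has period $1$ modulo $\gcd(M_\ell,M_{\ell'})$, so this number divides $C$. Hence the integers $m_\ell=M_\ell/\gcd(M_\ell,C)$ are pairwise coprime. They exceed $1$ for large $\ell$, and choosing one prime factor of each gives condition (b) of Theorem \ref{main}. Also
\[
\log M(S)\ge\sum_{S/2<\ell\le S}\log m_\ell\gg\frac{S^{\beta+1}}{\log S}\gg\frac{S^\delta}{\log S}\,H(2S+2).
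\]
So Theorem \ref{main} applies, and $\dim G<n$ for every integer $n>1/\delta$. The multiples of $P=\varphi(1)$ are dense, so $G$ is commutative.

If $\alpha=2$ and $\beta>3/2$, then $\dim G=1$, and $x_\ell\ne x_0$ for all large $\ell$. It follows that $\log M_\ell\le h(x_\ell)+O(1)$. On the additive group or a torus we would have $h(x_\ell)\ll\ell$, contrary to $\beta>1$. Hence $G$ is an elliptic curve.
\end{proof}

\section{Proof of Proposition \ref{elementary}}\label{sec5}

Fix $s\in\ZZ^r$, and put $[u,v]=W(u+v+s)W(u-v)$. This bracket is antisymmetric, and it is unchanged when $u$ is replaced by $-u-s$. The Pfaffian
\[
\Pf(u,v,w,t)=[u,v][w,t]+[v,w][u,t]+[w,u][v,t]
\]
is alternating in its four arguments, and \eqref{rec} says that $\Pf(u,v,w,0)=0$.

\begin{proof}[Proof of Proposition \ref{elementary}]
Take $\lambda=w-t$ and $(v_1,v_2,v_3,v_4)=(u+t+s,\,t-u,\,v+t+s,\,t-v)$. Then \eqref{sym} becomes
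\begin{equation}\label{minor}
[w,u][t,v]\equiv[w,v][t,u]\pmod{W(w-t)},
\end{equation}
which says that $W(w-t)$ divides $\Pf(u,v,w,t)$. Every instance of \eqref{sym} arises in this way, with $t=0$ and a suitable $s$. So an elliptic net satisfies \eqref{sym}.

Conversely assume \eqref{sym}. By the symmetries above, the Pfaffian is divisible by each of the twelve values of $W$ that occur in it. Fix $v,w,t$ and write $\Theta(u)=\Pf(u,v,w,t)$. This is a linear combination of $[u,v]$, $[u,w]$ and $[u,t]$ with constant coefficients.

Suppose first that the six vectors $v$, $w$, $t$, $-v-s$, $-w-s$, $-t-s$ are distinct. As $y$ runs over them, each $W(u-y)$ divides $\Theta(u)$. By the subgroup hypothesis, $\gcd(W(u-y),W(u-y'))$ divides the non-zero constant $W(y-y')$ for $y\ne y'$. So either $\Theta(u)=0$ or
\[
\bigl|[u,v][u,w][u,t]\bigr|\ll|\Theta(u)|\ll\max\bigl\{|[u,v]|,|[u,w]|,|[u,t]|\bigr\}.
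\]
All three brackets tend to infinity in absolute value with $|u|$. Hence $\Theta(u)=0$ for all but finitely many $u$.

Next we show, for arbitrary $v,w,t$, that if $\Theta$ has infinitely many zeros then it vanishes identically. Given $u_0$, choose $y$ with $[u_0,y]\ne0$. By \eqref{minor},
\[
[u,y]\,\Theta(u_0)\equiv[u_0,y]\,\Theta(u)\pmod{W(u-u_0)}.
\]
The subgroup hypothesis shows that $\gcd([u,y],W(u-u_0))$ divides $[u_0,y]$. So $W(u-u_0)$ divides $[u_0,y]\,\Theta(u_0)$ for every zero $u$ of $\Theta$. Letting $|u|\to\infty$ gives $\Theta(u_0)=0$.

Thus the Pfaffian vanishes whenever the six vectors are distinct. Since it is alternating, the last step may be applied in turn to $v$, to $w$ and to $t$. At each stage only finitely many values of the variable have been excluded. Hence the Pfaffian vanishes identically, and $W$ satisfies \eqref{rec}.
\end{proof}

We end with three examples concerning the hypotheses of our theorems.

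\begin{exam}\label{ex-sharp}
Following Hall \cite{Hall}, choose integers $x_0,x_1,x_{-1},x_2,x_{-2},\dots$ in this order, so that $x_{n+p}\equiv x_n\pmod p$ for every prime $p$. The choice of $x_n$ is subject to at most one congruence for each prime $p\le2|n|$. So there are at least two choices with $0\le x_n<2\prod_{p\le2|n|}p$. We obtain uncountably many sequences that satisfy condition (b) of Theorem \ref{main} and have $H(2S+2)\ll S\ll\log M(S)$.

Only countably many of them satisfy the conclusion of the theorem. Indeed, there are countably many triples $(G,\varphi,f)$. Each triple determines $x_n$ for some $n$ in every residue class modulo every prime, because $G$ is connected, and so it determines the whole sequence.
\end{exam}

\begin{exam}\label{ex-conn}
The sequence $x_n=(-1)^nn$ satisfies condition (a) of Theorem \ref{main}, but not (b). The sum $x_n+x_{n+1}$ takes the values $1$ and $-1$ alternately. In a connected group in which the multiples of $P$ are dense, both the even and the odd multiples are dense. So $x_n$ is not of the form $f(nP)$ on a connected group.
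\end{exam}

\begin{exam}\label{ex-net}
Let $W$ be a net as in \eqref{net}. In Theorem \ref{converse}, property (i) follows from the theory of the canonical height, and (ii) is Theorem \ref{ward}. Property (iii) follows from Hasse's bound, since $i_p$ divides $\#E(\FF_p)$.

For (iv), recall that the image of Galois in $\mathrm{GL}_2(\widehat\ZZ)$ contains an open subgroup of the scalars, with or without complex multiplication \cite{Serre}. Choose a scalar $z$ in the image with $z_\ell=-1$ for almost all $\ell$ and $z_\ell\ne1$ for all $\ell$. Then $(1-z)^2\widehat\ZZ=N\widehat\ZZ$ for some $N\ge1$. For any $m$, Chebotarev's theorem gives infinitely many $p$ with $\#E(\FF_p)\equiv(1-z)^2\pmod m$, and for these $\gcd(i_p,m)$ divides $N$. Choosing primes one at a time, with $m$ the product of the earlier indices, gives (iv).
\end{exam}

\end{document}
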